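\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\calo}{{\cal O}}
\newcommand{\DCT}{\Delta_{CT}}
\newcommand{\DSK}{\tilde\Delta_{CT}}

\begin{document}

\begin{center}
{\LARGE\bf Callan-Treiman Corrections to the Strangeness\\[2mm]
Changing Scalar {\boldmath$K\pi$} Form Factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent{\bf Abstract:}
We write the corrections $\DCT$ and $\DSK$ to the Callan-Treiman theorem and to its soft-kaon analog exactly as second differences of one off-shell form factor. The combination $m_K^2\DCT+m_\pi^2\DSK$ has no tree-level contribution through $\calo(p^6)$, and we obtain its complete dependence on the low-energy constants at that order in closed form. With lattice values of $f_+(0)$ and $F_K/F_\pi$, the $K\pi$ phase and one two-loop constant extracted from published results, we find $\DCT=(-3.1\pm2.3)\cdot10^{-3}$ and $\DSK=(2\pm6)\cdot10^{-3}$. The errors include an estimate of higher orders and are 3.5 and 5 times smaller than those in current use. For the normalized form factor at the Callan-Treiman point and for the slope we obtain $\ln C=0.2086(33)$ and $\lambda_0=14.5(4)\cdot10^{-3}$.

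\section{Introduction}

Lattice QCD now reaches the physical quark masses. The $K\to\pi$ form factor at zero momentum transfer, $f_+(0)$, and the ratio of decay constants $F_K/F_\pi$ are both known to two parts in a thousand \cite{FLAG,CCHM}. The scalar form factor $f_0(t)$ away from $t=0$ is less well known. For its normalized value $C$ at the Callan-Treiman point, the direct calculation of Ref.~\cite{ETM} gives $\ln C=0.1998(138)$.

This value tests the couplings of quarks to the $W$ boson \cite{BOPS06,BOPS09}, because chiral symmetry ties it to $F_K/F_\pi$ \cite{CT}. A soft-kaon theorem does the same at the opposite momentum transfer \cite{Oehme}. Both theorems have corrections, for which the recent global determination of $|V_{us}|$ \cite{KvD} still uses
\begin{equation}
\DCT=(-3.5\pm8.0)\cdot10^{-3},\qquad \DSK=0.03\pm0.03 .
\label{old}
\end{equation}
These are the one-loop values of Chiral Perturbation Theory (ChPT) \cite{GL}, with estimates of the higher orders \cite{BOPS09}. The first error is almost four times the lattice error on $F_K/F_\pi$.

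At two loops \cite{BT,BG} the corrections depend on the $\calo(p^4)$ low-energy constants (LECs) $L_i$ and on the $\calo(p^6)$ LECs $C_{12}$ and $C_{34}$. The latter have been estimated from resonance exchange \cite{KN} and from the shape of the form factor \cite{JOP04,BP07}, following Ref.~\cite{BT}. The matching of Ref.~\cite{BP07}, which is the work closest to ours, left $\DCT$ between $-12\cdot10^{-3}$ and $9\cdot10^{-3}$. Bernard and Passemar \cite{BP10} later fitted the two-loop expressions to lattice data. They obtained both corrections and the slope, but gave no errors, partly because of the poorly known $L_i$. Unitarity bounds confine $\DSK$ to an interval a few times $10^{-2}$ wide, with the value at the Callan-Treiman point as input \cite{Abbas}.

Here we determine the two corrections together. We start from the Ward identities for a three-point function of quark densities, a tool which goes back to Glashow and Weinberg \cite{GW}. From them we derive an exact formula for each correction, which we have not found in the literature. One combination of the corrections is then given by loops alone. That the same $C_i$ enter both was noticed in Ref.~\cite{BOPS09}, and their elimination resembles the Dashen-Weinstein relation among Goldberger-Treiman discrepancies \cite{DW}. The exact formula goes further: it reduces the whole $L_i$ dependence of this combination to tree-level scattering amplitudes. Analyticity supplies a second equation. The values of $f_+(0)$ and $F_K/F_\pi$ are inputs, and we do not improve on them.

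The exact formulae are derived in section~\ref{ward} and evaluated in ChPT in section~\ref{chpt}. Section~\ref{input} contains the lattice and dispersive input, section~\ref{res} the results and section~\ref{conc} our conclusion.

\section{Ward identities}
\label{ward}

We work in QCD with $m_u=m_d=\hat m$ and write
\begin{equation}
a=m_K^2,\quad b=m_\pi^2,\quad c=m_\eta^2,\quad \Delta=a-b,\quad \Sigma=a+b,\quad r=F_K/F_\pi .
\end{equation}
The scalar form factor is given by $(m_s-\hat m)\langle\pi^-(q)|\bar su|K^0(p)\rangle=\Delta\,f_0(t)$, with $t=(p-q)^2$ and $f_0(0)=f_+(0)$. The two corrections are defined by
\begin{equation}
f_0(\Delta)=r+\DCT,\qquad f_0(-\Delta)=1/r+\DSK .
\end{equation}
As usual $C=f_0(\Delta)/f_+(0)$ and $\lambda_0=b\,f_0'(0)/f_+(0)$.

Let $W(x,y,t)$ be the three-point function of $\bar d\,i\gamma_5s$, $\bar u\,i\gamma_5d$ and $\bar su$, which carry the squared momenta $x=p^2$, $y=q^2$ and $t$. Let $\Pi_K$, $\Pi_\pi$ and $\Pi_S$ be the two-point functions of these three densities. Each density is proportional to the divergence of a current, so setting its momentum to zero gives a Ward identity. Up to polynomials in $s$,
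\begin{align}
2\hat m\,W(s,0,s)&=\Pi_K(s)-\Pi_S(s),\nonumber\\
(m_s+\hat m)\,W(0,s,s)&=\Pi_\pi(s)-\Pi_S(s),\label{WI}\\
(m_s-\hat m)\,W(s,s,0)&=\Pi_\pi(s)-\Pi_K(s).\nonumber
\end{align}
The only poles on the right are $G_K^2/(a-s)$ in $\Pi_K$ and $G_\pi^2/(b-s)$ in $\Pi_\pi$, where $G_K=\sqrt2F_Ka/(m_s+\hat m)$ and $G_\pi=\sqrt2F_\pi b/(2\hat m)$. We define the off-shell form factor
\begin{equation}
\Phi(x,y,t)=\frac{m_s-\hat m}{\Delta}\,\frac{(a-x)(b-y)}{G_KG_\pi}\,W(x,y,t),
\label{Phi}
\end{equation}
for which the reduction formula gives $\Phi(a,b,t)=f_0(t)$. The residues of Eq.~(\ref{WI}) at $s=a$ and at $s=b$ yield
\begin{align}
\Delta\,\Phi(a,0,a)&=ar\,\frac{m_s-\hat m}{m_s+\hat m}, &
b\,\Phi(a,a,0)&=ar\,\frac{2\hat m}{m_s+\hat m},\nonumber\\
\Delta\,\Phi(0,b,b)&=\frac br\,\frac{m_s-\hat m}{2\hat m}, &
a\,\Phi(b,b,0)&=\frac br\,\frac{m_s+\hat m}{2\hat m}.
\end{align}
The quark masses cancel in the sum of the first pair and in the difference of the second:
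\begin{equation}
r=\frac{\Delta}{a}\,\Phi(a,0,a)+\frac ba\,\Phi(a,a,0),\qquad
\frac1r=\frac ab\,\Phi(b,b,0)-\frac{\Delta}{b}\,\Phi(0,b,b).
\label{lin}
\end{equation}

Now restrict $\Phi$ to two straight lines, on which either the pion or the kaon has virtuality $z$:
\begin{equation}
\phi_\pi(z)=\Phi(a,z,a-z),\qquad \phi_K(z)=\Phi(z,b,b-z).
\end{equation}
They pass through the physical points $\phi_\pi(b)=f_0(\Delta)$ and $\phi_K(a)=f_0(-\Delta)$. By Eq.~(\ref{lin}), $r$ is the linear interpolation of $\phi_\pi$ from $z=0,a$ to $z=b$. Likewise $1/r$ is the linear extrapolation of $\phi_K$ from $z=0,b$ to $z=a$. In terms of the second divided difference
\begin{equation}
[\phi]\equiv\frac{\phi(0)}{ab}-\frac{\phi(b)}{b\Delta}+\frac{\phi(a)}{a\Delta},
\qquad [1]=[z]=0,\quad [z^2]=1,
\end{equation}
we therefore have, without any expansion,
\begin{equation}
\DCT=-b\Delta\,[\phi_\pi],\qquad \DSK=a\Delta\,[\phi_K].
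\label{exact}
\end{equation}
The quantity we shall calculate is
\begin{equation}
R\equiv\frac{a\,\DCT+b\,\DSK}{\Delta}=ab\,[\phi_K-\phi_\pi].
\label{R}
\end{equation}
For $m_s=\hat m$, the exchange $u\leftrightarrow s$ followed by charge conjugation gives $\Phi(x,y,t)=\Phi(y,x,t)$. The two functions in Eq.~(\ref{R}) then coincide.

\section{ChPT to order {\boldmath$p^6$}}
\label{chpt}

We express the chiral series in terms of the physical masses and of $F\equiv F_\pi$. The $L_i$ are renormalized at the scale $\mu$. We treat the tree, one-loop and two-loop graphs in turn.

The tree graphs of $W$ have only the poles removed in Eq.~(\ref{Phi}). Through $\calo(p^6)$ they thus contribute to $\Phi$ a polynomial of degree two in $x,y,t$. By power counting its quadratic part does not depend on the quark masses, so it is symmetric in $x$ and $y$. It gives the same $z^2$ term to $\phi_\pi$ and $\phi_K$. Hence $R$ contains no tree-level term in $L_i$, $L_iL_j$ or $C_i$. This agrees with the known contributions of the $C_i$ \cite{BT}, which are $16(2C_{12}+C_{34})\Delta/F^4$ times $b$ for $\DCT$ and times $-a$ for $\DSK$.

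Consider next the one-loop graphs with at most one $\calo(p^4)$ vertex. Parity forbids two-meson cuts in $x$ and $y$. The only cuts are those in $t$, from the states $n=K\pi,K\eta$. On either line
\begin{equation}
\phi(z)=\sum_n\theta_n(t)\,\bar J_n(t)+P(z),
\label{struct}
\end{equation}
where $P$ is a polynomial of degree two and
\begin{equation}
\bar J_n(t)=-\frac1{16\pi^2}\int_0^1d\alpha\,\ln\Big(1-\frac{\alpha(1-\alpha)t}{D_n}\Big),
\qquad D_n=\alpha a+(1-\alpha)m_n^2 ,
\end{equation}
with $m_n^2=b$ or $c$. By unitarity $\theta_n=\langle T_n\rangle f_n$. Here $T_n$ is the tree amplitude for $K\pi\to n$ with isospin $1/2$ and one incoming leg off shell, the brackets denote the S-wave average, and $f_n$ is the tree form factor of the state $n$.

The average is simple on our two lines, because the off-shell momentum $Q$, with $Q^2=z$, is orthogonal to the total momentum $p-q$. For the intermediate momenta $l_1,l_2$ this gives
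\begin{equation}
\langle Q\cdot l_i\rangle=0,\qquad \langle(Q\cdot l_i)^2\rangle=-\frac{z\,\ell_n^2}{3},\qquad
4\ell_n^2=t-2(a+m_n^2)+\frac{(a-m_n^2)^2}{t}.
\label{av}
\end{equation}
At $z=0$ one may take $Q=0$, so $\theta_n$ has an Adler zero there. It follows that
\begin{equation}
\theta_n=-\frac{z\,w_n}{2F^2}\,H_n(t),\qquad
H_n(t)=1+\frac1{F^2}\Big(\alpha_n+\beta_nt+\frac{\gamma_n}t\Big),
\label{theta}
\end{equation}
where the lowest-order amplitudes given below fix $w_{K\pi}=1$ and $w_{K\eta}=1/3$. The pole term arises only from $\ell_n^2$ in the four-derivative vertices and is the same on both lines.

The coefficients $\beta_n$ are also the same on both lines. They do not depend on the masses and can be evaluated in the $SU(3)$ limit. There an S-wave pair is symmetric in flavour. By $SU(3)$ and charge conjugation it couples only to the flavour-symmetric part of the incoming pair, so it does not matter which incoming meson is off shell.

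The polynomial $P$ now drops out of $R$. Indeed, the loop integrals reduce to the unsubtracted bubbles $\bar J_n(t)+J_n(0)$, to tadpoles and to rational terms. A tadpole carries a squared mass and cannot multiply $z^2$ at this order. The $z^2$ coefficient of $P$ is thus $\sum_nw_n\beta_nJ_n(0)/(2F^4)$ plus a mass-independent constant. The constant is common to both lines because they coincide in the $SU(3)$ limit.

In the divided difference of $\theta_n\bar J_n$, the point $z=0$ does not contribute. At the point where $t=0$ only $\gamma_n$ survives, since $\bar J_n(0)=0$. The third point is on shell. The one-loop graphs therefore give
\begin{equation}
R_{\rm 1\,loop}=-\frac{ab}{2F^2\Delta}\sum_nw_n\Big\{H_n^+\bar J_n(\Delta)+H_n^-\bar J_n(-\Delta)-\frac{2\gamma_n}{F^2}\,\bar J_n'(0)\Big\},
\label{R1}
\end{equation}
where $H_n^\pm$ are the values of $H_n$ at the on-shell points $t=\pm\Delta$.

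It remains to insert the on-shell tree amplitudes of the $\calo(p^4)$ Lagrangian \cite{GL}; the complete one-loop amplitudes can be found in Refs.~\cite{BKM,GNP}. Let $v$ be the squared momentum transfer between the two kaons and $u$ the third Mandelstam variable. Then $T_{K\pi}=\frac32T^{3/2}(u,v,t)-\frac12T^{3/2}(t,v,u)$, and
\begin{align}
T^{3/2}(t,v,u)={}&\frac{\Sigma-t}{2F^2}+\frac2{F^4}\Big\{(4L_1+L_3)(v-2a)(v-2b)+2L_2(t-\Sigma)^2\nonumber\\
&+(2L_2+L_3)(u-\Sigma)^2+4L_4(\Sigma v-4ab)\nonumber\\
&-2L_5\,b(\Delta+t)+8(2L_6+L_8)\,ab\Big\},\\
T_{K\eta}(t,v,u)={}&\frac{3v-4a}{4F^2}+\frac1{F^4}\Big\{L_3\big(2(v-2a)(v-b-c)\nonumber\\
&-(t-\Sigma)(t-a-c)-(u-\Sigma)(u-a-c)\big)\nonumber\\
&+L_5\big(6bv+\tfrac83a(a-4b)\big)-16(2L_7+L_8)\,a\Delta\Big\}.
\end{align}
The tree form factors and the tree-level mass relation are
\begin{gather}
f_{K\pi}=1+\frac{4L_5t}{F^2},\qquad f_{K\eta}=\frac{a-c}{\Delta}\,f_{K\pi},\nonumber\\
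3c=4a-b+\frac{32\Delta^2}{3F^2}\,(12L_7+6L_8-L_5).
\end{gather}
From Eq.~(\ref{av}), $\langle v\rangle=b+m_n^2$ at $t=\Delta$ and $\langle v\rangle=2a$ at $t=-\Delta$. For $K\pi$ one has $\langle u\rangle=\Sigma$ at both points. Moreover $t-\Sigma=-2z$ and
\begin{equation}
\langle(v-2a)(v-b-m_n^2)\rangle=\langle(u-\Sigma)(u-a-m_n^2)\rangle=-\tfrac43z\,\ell_n^2 .
\end{equation}
At $t=\Delta$ all terms without a factor $b$ cancel, as Eq.~(\ref{theta}) requires. With the abbreviations
\begin{gather}
A=8L_1+4L_2+L_3,\qquad Z=\tfrac43A+16L_2+12L_3,\nonumber\\
M=12L_5-16(2L_6+L_8),
\end{gather}
the result is
\begin{align}
F^2(H_{K\pi}^\pm-1)&=\Sigma(M-Z)-4\Delta L_5\pm\Delta(32L_4+M+Z),\nonumber\\
F^2(H_{K\eta}^\pm-1)&=\tfrac83\big((5b-2a)L_5-(a+c)L_3\big)+32\Delta(2L_7+L_8)\pm\Delta\big(4L_5+\tfrac{88}{27}L_3\big),\nonumber\\
\gamma_{K\pi}&=\tfrac23A\,\Delta^2,\qquad \gamma_{K\eta}=-\tfrac2{27}L_3\,\Delta^2 .
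\label{H}
\end{align}
Eqs.~(\ref{R1}) and (\ref{H}) contain the entire dependence of $R$ on LECs through $\calo(p^6)$.

For the numbers we use $m_K=497.7$~MeV, $m_\pi=139.6$~MeV, $F=92.4$~MeV and the Gell-Mann-Okubo value of $c$. The $K\pi$ integrals are
\begin{align}
16\pi^2\bar J(\Delta)&=1+\tfrac b\Delta\ln\tfrac ab-2\sqrt{b/\Delta}\,\arctan\sqrt{\Delta/b}=0.4653,\nonumber\\
16\pi^2\bar J(-\Delta)&=1+\tfrac a\Delta\ln\tfrac ab-2\sqrt{a/\Delta}\;{\rm artanh}\sqrt{\Delta/a}=-0.2913,\\
16\pi^2\Delta\,\bar J'(0)&=\tfrac{\Sigma}{2\Delta}-\tfrac{ab}{\Delta^2}\ln\tfrac ab=0.3498 .\nonumber
\end{align}
For $K\eta$ the three values are $0.1457$, $-0.1240$ and $0.1336$. We split $R=R_4+R_L+R_2+\calo(p^8)$ into the $\calo(p^4)$ term, the $L_i$ term and the pure two-loop term, and find
\begin{align}
R_4={}&-1.42\cdot10^{-3},\nonumber\\
R_L={}&-0.45L_1-2.08L_2-1.50L_3-5.07L_4\nonumber\\
&-2.34L_5+6.44L_6-0.10L_7+3.17L_8 .
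\label{RL}
\end{align}
Table~\ref{tab:lec} shows $R_L$ for four two-loop fits. The first three agree closely although they differ widely in $L_4$ and $L_6$. We adopt BE14 with an error of $1.0\cdot10^{-3}$, which also covers the fourth.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
& Fit 10 \cite{ABT} & BE14 \cite{BE} & Free fit \cite{BE} & Set (b) of \cite{BP10}\\
\hline
$10^3L_1$ & 0.432 & 0.53 & 0.64 & 0.99\\
$10^3L_2$ & 0.735 & 0.81 & 0.59 & 0.60\\
$10^3L_3$ & $-2.35$ & $-3.07$ & $-2.80$ & $-3.08$\\
$10^3L_4$ & 0 & 0.30 & 0.76 & 0.70\\
$10^3L_5$ & 0.97 & 1.01 & 0.50 & 0.56\\
$10^3L_6$ & 0 & 0.14 & 0.49 & 0.14\\
$10^3L_7$ & $-0.31$ & $-0.34$ & $-0.19$ & $-0.21$\\
$10^3L_8$ & 0.60 & 0.47 & 0.17 & 0.38\\
\hline
$10^3R_L$ & 1.5 & 1.2 & 1.4 & 0.2\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:lec} The $L_i$ at $\mu=0.77$~GeV and their contribution to $R$.}
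\end{table}

The method can be tested against the full two-loop calculation, since Eq.~(\ref{lin}) also expresses $f_+(0)-\frac12(r+1/r)$ through $\Phi$. For $L_4=0$ the same reduction gives the $L_i$ terms of $f_+(0)$ as those of $\frac12(r-1)^2$ plus
\begin{equation}
-\frac{\Delta^2}{F^4}\Big\{L_5\Big(\tfrac52J_{K\pi}(0)+\tfrac12J_{K\eta}(0)+3b\bar J'_{K\pi}(0)+\tfrac b3\bar J'_{K\eta}(0)\Big)+A\,Y_{K\pi}-\tfrac13L_3Y_{K\eta}\Big\}.
\end{equation}
Here $J_n(0)$ and $Y_n$ are the integrals of $-(1+\ln(D_n/\mu^2))/(16\pi^2)$ over $\alpha$ with weights $1$ and $\alpha(1-\alpha)$. For fit 10, the terms in $L_5^2$, $L_5$, $A$ and $L_3$ give $(5.38-0.41-1.77+0.16)\cdot10^{-3}=3.36\cdot10^{-3}$. The published value is $3.32\cdot10^{-3}$ \cite{BT,BG}.

The last piece, $R_2$, contains no LEC. Its scale dependence must cancel that of $R_L$. The known running of the $L_i$ \cite{GL} then gives
\begin{equation}
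R_2=-7.1\cdot10^{-3}\,\ln(\mu/\mu_0).
\end{equation}
We have not calculated the constant $\mu_0$. We extract it from published two-loop results for fit 10 with $C_i=0$, using Eq.~(\ref{R}) in the form
\begin{equation}
R=\DCT+\frac b\Delta\Big\{f_0(\Delta)+f_0(-\Delta)-r-\frac1r\Big\}.
\label{sum}
\end{equation}
Since $b/\Delta=0.0854$, the term in braces is not needed very accurately.
\begin{itemize}
\item For $\DCT$, Ref.~\cite{BG} finds $-6.2\cdot10^{-3}$ and Ref.~\cite{BP07} finds $-6.7\cdot10^{-3}$. We use $(-6.5\pm0.5)\cdot10^{-3}$.
\item In the decay region, with $t$ in GeV$^2$, the form factor is parametrized by \cite{BT}
\[
f_0(t)-(r-1)\,t/\Delta=0.9920-0.25763\,t+0.833045\,t^2+1.25252\,t^3 .
\]
This gives $f_0(\Delta)+f_0(-\Delta)=2.071$. At $t=\Delta$ the polynomial misses the value of $\DCT$ just quoted by $0.002$. The point $-\Delta$ is farther from the fitted interval, and we allow an error of $0.012$ on the sum.
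\item Fit 10 has $r-1=0.17$ at $\calo(p^4)$. To $\calo(p^6)$ this gives $r+1/r=2+0.17^2=2.029$.
\end{itemize}
Thus $R=(-2.9\pm1.1)\cdot10^{-3}$ for fit 10. Subtracting Eq.~(\ref{RL}) leaves
\begin{equation}
R_2=(-3.0\pm1.1)\cdot10^{-3}\quad\text{at }\mu=0.77\text{ GeV},
\end{equation}
which corresponds to $\mu_0\simeq0.5$~GeV. With BE14 we arrive at
\begin{equation}
R=(-3.2\pm1.1_{R_2}\pm1.0_{L_i}\pm1.8_{p^8})\cdot10^{-3}=(-3.2\pm2.3)\cdot10^{-3}.
\label{Rnum}
\end{equation}
For the omitted orders we have taken the full size of the $\calo(p^6)$ correction $R_L+R_2$. This is an estimate and not a bound. We return to it in section~\ref{res}.

\section{Lattice and dispersive input}
\label{input}

We use the $N_f=2+1+1$ lattice averages \cite{FLAG,CCHM}
\begin{equation}
f_+(0)=0.9698\pm0.0017,\qquad r=1.1978\pm0.0022,
\end{equation}
the second being the value in the isospin limit.

For the shape of the form factor we make the assumptions of Refs.~\cite{BOPS06,BOPS09}, which underlie the dispersive analyses of $K_{\mu3}$ data. The form factor has no zeros and falls off at infinity. Its phase $\delta(s)$ is the $K\pi$ phase shift of Ref.~\cite{BDM} below $\Lambda=2.77$~GeV$^2$ and lies between $0$ and $2\pi$ above. Then
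\begin{equation}
\ln\frac{f_0(t)}{f_+(0)}=\frac t\pi\int_{(m_K+m_\pi)^2}^\infty\frac{\delta(s)\,ds}{s(s-t)} .
\end{equation}
Introduce $\xi=\Delta/s$ and the positive measure $d\nu=\delta\,d\xi/(\pi(1-\xi))$. The values at $t=\pm\Delta$ and the derivative at $t=0$ become
\begin{gather}
\ln C=\int d\nu,\qquad f_0(\Delta)f_0(-\Delta)=f_+(0)^2\,e^{G_-},\qquad \lambda_0=\frac b\Delta(\ln C-G_0),\label{disp}\\
G_-=\int\frac{2\xi}{1+\xi}\,d\nu,\qquad G_0=\int\xi\,d\nu .\nonumber
\end{gather}
In Ref.~\cite{BOPS09} the first equation is a consistency check. We impose it as a constraint, which more than halves the uncertainty from the inelastic region. The extremal arguments below are standard in the Markov moment problem \cite{Krein}.

The elastic region is $\xi_\Lambda=0.0824<\xi<0.562$. Its moments $\nu_k=\int\xi^kd\nu$ follow from published integrals, whose central values assume $\delta=\pi$ above $\Lambda$.
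\begin{itemize}
\item The range $0.1495$ to $0.3234$ quoted for $\int d\nu$ in Ref.~\cite{BOPS09} has the centre $0.2365$. Removing the inelastic part $-\ln(1-\xi_\Lambda)$ gives $\nu_0=0.1505$.
\item The same reference gives $\nu_1=0.0362$.
\item The curvature relation gives $2(b/\Delta)^2\int\xi(1-\xi)\,d\nu=4.16\cdot10^{-4}$ \cite{BOPS06,BP07}. The inelastic part of this integral is $\xi_\Lambda^2/2$, so $\nu_2=0.0110$.
\end{itemize}
The function $2\xi/(1+\xi)$ has a positive third derivative. A parabola which is tangent to it at an interior point and meets it at the lower (upper) end of the interval therefore lies below (above) it. The integral of a parabola is fixed by $\nu_0,\nu_1,\nu_2$. With tangent points $0.337$ and $0.193$, respectively, we obtain
\begin{equation}
0.0558\le G_-^{\rm el}\le0.0564,\qquad G_0^{\rm el}=\nu_1=0.0362 .
\end{equation}

The inelastic region $0<\xi<\xi_\Lambda$ must carry the remaining weight, $\ln C-\nu_0=0.058$. Here we anticipate the value of $\ln C$ found below; its error moves $G_-$ by only $3\cdot10^{-4}$. Both integrands increase with $\xi$, and the density of $\nu$ is at most $2/(1-\xi)$. At fixed weight, both integrals are thus smallest for $\delta=2\pi$ on $(0,\xi_1)$ and largest for $\delta=2\pi$ on $(\xi_2,\xi_\Lambda)$, with $\delta=0$ elsewhere. The weight fixes $\xi_1=0.0286$ and $\xi_2=0.0554$. Elementary integration gives
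\begin{equation}
0.0016\le G_-^{\rm in}\le0.0075,\qquad 0.0008\le G_0^{\rm in}\le0.0040 .
\end{equation}

As in Ref.~\cite{BOPS09} we allow an error of 5\% on the elastic integrals, and a shift of the elastic phase by $0.02$ for isospin breaking. We neglect the opposite change that these induce in the inelastic part, which would reduce the errors. The result is
\begin{equation}
G_-=0.0607\pm0.0037\pm0.0032,\qquad G_0=0.0386\pm0.0025\pm0.0016 .
\label{G}
\end{equation}
The first error comes from the elastic phase and the second is the half-width of the bounds.

\section{Callan-Treiman corrections}
\label{res}

We can now combine the two relations. Eqs.~(\ref{R}) and (\ref{disp}) read
\begin{equation}
a\,\DCT+b\,\DSK=\Delta\,R,\qquad (r+\DCT)\Big(\frac1r+\DSK\Big)=f_+(0)^2\,e^{G_-}.
\end{equation}
One root has $f_0(\Delta)<f_+(0)$ and is excluded by the positivity of $\nu$. To first order in the deviations of the inputs from their central values, the other root is
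\begin{align}
\DCT&=-3.1\cdot10^{-3}+0.98\,\delta R-0.14\,\delta f_+(0)-0.07\,\delta G_-,\nonumber\\
\DSK&=\phantom{-}1.6\cdot10^{-3}-0.68\,\delta R+1.83\,\delta f_+(0)+0.89\,\delta G_- .
\label{sol}
\end{align}
The dependence on $r$ is negligible. Adding the errors in quadrature we obtain
\begin{equation}
\DCT=(-3.1\pm2.3)\cdot10^{-3},\qquad \DSK=(2\pm6)\cdot10^{-3}.
\label{main}
\end{equation}
The other quantities follow from Eq.~(\ref{disp}) and are listed in Table~\ref{tab:res}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
& Six fits of Ref.~\cite{BP10} & Previous values & This work\\
\hline
$10^3\DCT$ & $-3.65$ to $1.00$ & $-3.5\pm8.0$ & $-3.1\pm2.3$\\
$10^3\DSK$ & $-99$ to $-70$ & $30\pm30$ & $2\pm6$\\
$\ln C$ & $0.20$ to $0.22$ & $0.2082\pm0.0072$ & $0.2086\pm0.0033$\\
$f_0(-\Delta)$ & $0.75$ to $0.77$ & $0.865\pm0.030$ & $0.836\pm0.006$\\
$10^3\lambda_0$ & $16.7$ to $18.2$ & $14.7\pm0.4$ & $14.5\pm0.4$\\
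\hline
\end{tabular}
\end{center}
\caption{\label{tab:res} Comparison with earlier determinations. The previous values follow from Eq.~(\ref{old}) with our lattice input, except for the slope, which is from Ref.~\cite{JOP06}.}
\end{table}

The error on $\DCT$ is now as small as the lattice error on $F_K/F_\pi$, and it no longer dominates $\ln C$. Eq.~(\ref{sol}) also explains the gain over Ref.~\cite{BP07}. There the loop contribution to $f_+(0)$ was varied by $\pm0.0085$ with the $t$ dependence of the loops held fixed, and the variation went fully into $\DCT$. Such a shift ignores the factor $m_\pi^2$ in Eq.~(\ref{exact}). Once that factor is respected, $f_+(0)$ enters with weight $0.14$.

Part of the gain in $\DSK$ is due to the present lattice input and to the assumed absence of zeros, which the bounds of Ref.~\cite{Abbas} do not need. With the same input and assumptions, the representation of Ref.~\cite{BOPS09} and $\DCT$ from Eq.~(\ref{old}) would give errors of $9\cdot10^{-3}$ on $\DSK$ and $0.7\cdot10^{-3}$ on $\lambda_0$. Our slope is no more precise than that of Ref.~\cite{JOP06}, but it needs no model of the coupled channels. The large slope and the large negative $\DSK$ of Ref.~\cite{BP10} are not confirmed. Those fits have $f_0(\Delta)f_0(-\Delta)/f_+(0)^2$ between $0.96$ and $1.00$, whereas Eq.~(\ref{G}) requires $1.063(5)$.

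We finally examine the convergence. The terms of order $p^2$, $p^4$ and $p^6$ are
\begin{equation}
10^3R=0-1.4-1.8+\ldots
\end{equation}
The $\calo(p^4)$ term is small because $\bar J(\Delta)$ and $\bar J(-\Delta)$ largely cancel. The final value of $\DCT$ stays close to its one-loop value, which is $-3.7\cdot10^{-3}$ for our masses. Two effects of order $p^8$ can be gauged directly. A term $t^3/M_S^6$ in $\Phi$, typical of scalar exchange, contributes $-3ab\Delta/M_S^6$ to Eq.~(\ref{R}). Its magnitude is at most $1.1\cdot10^{-3}$ for $M_S\ge1.2$~GeV. Leaving $r+1/r$ unexpanded in the extraction of $R_2$, with the fit 10 value $r=1.22$, shifts $R$ by $-0.9\cdot10^{-3}$. Both effects lie within the allowance in Eq.~(\ref{Rnum}).

One comparison is less favourable. The fits of Ref.~\cite{BP10} correspond to $10^3R$ between $-6.7$ and $-6.3$ for fit 10, and to about $-11$ for set (b). These values hardly depend on the $C_i$, as expected, but they lie below Eq.~(\ref{Rnum}). The difference between the two sets is three times the complete $\calo(p^6)$ difference in Table~\ref{tab:lec}, so they contain sizeable terms beyond that order. In those fits $F_\pi$ and $m_\eta$ are evaluated at different orders in different terms, which need not preserve the exact factor $m_\pi^2$ in $R$. We have therefore extracted $R_2$ from the evaluations made with physical parameters throughout. Any such effect left in them has to be covered by our $\calo(p^8)$ error.

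\section{Conclusion}
\label{conc}

The corrections to the Callan-Treiman theorem and to its soft-kaon analog are exact second differences, Eq.~(\ref{exact}). Their combination $R$ is free of tree graphs through $\calo(p^6)$, and its dependence on the $L_i$ is given in closed form by Eqs.~(\ref{R1}) and (\ref{H}). Together with lattice results and analyticity this fixes both corrections, with errors 3.5 and 5 times smaller than those in current use.

The numerical values rest in addition on published two-loop results, on an estimate of $\calo(p^8)$ and on the assumptions of section~\ref{input}. They refer to the isospin limit, so a comparison with $K_{\mu3}$ data requires the corrections of Refs.~\cite{BG,KN}. The most useful next step would be a direct two-loop evaluation of Eq.~(\ref{R}), in which the factor $m_\pi^2$ is explicit.

\begin{thebibliography}{99}
\bibitem{FLAG} Y.~Aoki et al. [FLAG], arXiv:2411.04268.
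\bibitem{CCHM} V.~Cirigliano, A.~Crivellin, M.~Hoferichter and M.~Moulson, Phys. Lett. B 838 (2023) 137748.
\bibitem{ETM} N.~Carrasco et al., Phys. Rev. D 93 (2016) 114512.
\bibitem{BOPS06} V.~Bernard, M.~Oertel, E.~Passemar and J.~Stern, Phys. Lett. B 638 (2006) 480.
\bibitem{BOPS09} V.~Bernard, M.~Oertel, E.~Passemar and J.~Stern, Phys. Rev. D 80 (2009) 034034, arXiv:0903.1654.
\bibitem{CT} C.~G.~Callan and S.~B.~Treiman, Phys. Rev. Lett. 16 (1966) 153; R.~Dashen and M.~Weinstein, Phys. Rev. Lett. 22 (1969) 1337.
\bibitem{Oehme} R.~Oehme, Phys. Rev. Lett. 16 (1966) 215.
\bibitem{KvD} M.~Kirk and D.~van Dyk, arXiv:2511.08682.
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl. Phys. B 250 (1985) 465 and 517.
\bibitem{BT} J.~Bijnens and P.~Talavera, Nucl. Phys. B 669 (2003) 341.
\bibitem{BG} J.~Bijnens and K.~Ghorbani, arXiv:0711.0148.
\bibitem{KN} A.~Kastner and H.~Neufeld, Eur. Phys. J. C 57 (2008) 541.
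\bibitem{JOP04} M.~Jamin, J.~A.~Oller and A.~Pich, JHEP 02 (2004) 047.
\bibitem{BP07} V.~Bernard and E.~Passemar, Phys. Lett. B 661 (2008) 95, arXiv:0711.3450.
\bibitem{BP10} V.~Bernard and E.~Passemar, JHEP 04 (2010) 001, arXiv:0912.3792.
\bibitem{Abbas} G.~Abbas et al., Eur. Phys. J. A 44 (2010) 175; Phys. Rev. D 82 (2010) 094018, arXiv:1008.0925.
\bibitem{GW} S.~L.~Glashow and S.~Weinberg, Phys. Rev. Lett. 20 (1968) 224.
\bibitem{DW} R.~Dashen and M.~Weinstein, Phys. Rev. 188 (1969) 2330.
\bibitem{BKM} V.~Bernard, N.~Kaiser and U.-G.~Mei{\ss}ner, Nucl. Phys. B 357 (1991) 129.
\bibitem{GNP} A.~G\'omez Nicola and J.~R.~Pel\'aez, Phys. Rev. D 65 (2002) 054009.
\bibitem{ABT} G.~Amor\'os, J.~Bijnens and P.~Talavera, Nucl. Phys. B 602 (2001) 87.
\bibitem{BE} J.~Bijnens and G.~Ecker, Ann. Rev. Nucl. Part. Sci. 64 (2014) 149, arXiv:1405.6488.
\bibitem{BDM} P.~B\"uttiker, S.~Descotes-Genon and B.~Moussallam, Eur. Phys. J. C 33 (2004) 409.
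\bibitem{Krein} M.~G.~Krein and A.~A.~Nudelman, {\it The Markov Moment Problem and Extremal Problems}, American Mathematical Society (1977).
\bibitem{JOP06} M.~Jamin, J.~A.~Oller and A.~Pich, Phys. Rev. D 74 (2006) 074009.
\end{thebibliography}

\end{document}
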